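\documentclass[aps,notitlepage,onecolumn,amsmath,amssymb,pra]{revtex4-1}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Thermodynamic symmetry resolved entanglement entropies\\
in any dimension and at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetry-resolved entanglement entropies (SREE) of Gibbs and generalized Gibbs states of quantum lattice systems. For finite-range interactions, in any dimension and at any nonzero temperature, we prove that the R\'enyi SREE of the exact reduced density matrix equal the canonical R\'enyi entropies of the subsystem, up to a term proportional to its boundary. This holds for every positive index $\alpha\neq1$ and in every sector of non-extremal charge density. The relative entropy between the state in a sector and the canonical state obeys the same area law. It follows that the state in a sector is, on spatial average, an equilibrium state with a shifted chemical potential, and that the von Neumann SREE is the entropy of that state. This extends to arbitrary lattice models a formula derived by Piroli, Vernier, Collura and Calabrese for integrable chains, and removes their assumption on the reduced density matrix. For quasilocal ensembles we prove the formula in an explicit window of charge densities, and we construct a solvable chain in which it fails at leading order outside that window.
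\end{abstract}
\maketitle

\section{Introduction}

A large region of a many-body system in equilibrium has an extensive entropy, which one expects to obtain from thermodynamics alone. Much of the theory of entanglement after a quantum quench rests on this expectation: the late-time von Neumann and R\'enyi entropies are read off from a Gibbs ensemble or from a generalized Gibbs ensemble (GGE)~\cite{AC1,AC2}. When a charge is conserved, one can also ask how much entropy the region holds at each value of its charge. The answer is given by the \emph{symmetry-resolved entanglement entropies} (SREE)~\cite{LR14,GS,XAS,Lukin}.

For charges that deviate extensively from their mean, this question was addressed by Piroli, Vernier, Collura and Calabrese~\cite{PVCC}. Using the G\"artner-Ellis theorem and the thermodynamic Bethe ansatz (TBA), they obtained the leading term of the SREE in integrable chains. They found that the von Neumann SREE is the Yang-Yang entropy of a macrostate with a shifted magnetic field. Later work treated quench dynamics~\cite{Bertini} and random states, also with non-Abelian symmetries~\cite{MCP,BDK,BDM}. The derivation of Ref.~\cite{PVCC} assumes that the reduced density matrix $\varrho_A$ may be replaced by the Gibbs state $\gamma_A$ of the isolated region $A$. This step is delicate, because the sectors of interest have exponentially small probability, and R\'enyi entropies with $\alpha<1$ probe the far tail of the spectrum.

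The usual justification is the \emph{weak Gibbs} property, $e^{-c_A}\gamma_A\le\varrho_A\le e^{c_A}\gamma_A$ with $c_A=o(|A|)$. It holds for finite-range chains and at high temperature~\cite{Araki69,LRB,JPT}, where large deviation principles are also available~\cite{NR,LRB,Ogata}, and it was conjectured in general~\cite{JPS}. However, Pettinari recently disproved it for a nearest-neighbor model in two dimensions~\cite{Pettinari}. In that model, the probabilities that $\varrho_A$ and $\gamma_A$ assign to one value of a (non-conserved) magnetization differ by a factor exponential in the volume. Hence the replacement of $\varrho_A$ by $\gamma_A$ is not valid in general, even at leading order.

In this work we show that the replacement is nevertheless correct for the SREE, and we bound its error. Instead of comparing the two operators, we compare their Schatten norms in each charge sector. For any finite-range model we prove that the R\'enyi SREE equal the canonical ones up to $O(|\partial A|)$, and that the state in a sector has relative entropy $O(|\partial A|)$ with respect to the canonical state (Theorem~\ref{th:area}). We do not assume integrability, translation invariance, or the absence of phase transitions. For chains, or at high temperature, this could be deduced from the operator bounds just mentioned. Beyond these cases it is, to our knowledge, new even for the unresolved R\'enyi entropies. We then take the thermodynamic limit, allowing for exponentially decaying interactions, and show that the effective macrostate of Ref.~\cite{PVCC} describes the averaged local observables in a sector as well as its entropy (Theorem~\ref{th:limit}). For such interactions the shift of the chemical potential must not be too large compared with the decay rate, and we prove that a restriction of this kind is necessary (Theorem~\ref{th:counter}).

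Section~\ref{sec:sree} defines the SREE, and Sec.~\ref{sec:model} introduces the models and their canonical partition functions. The main estimates are derived in Sec.~\ref{sec:main}. In Sec.~\ref{sec:app} we apply them to thermal states, including $SU(2)$ sectors, and to GGEs. We conclude in Sec.~\ref{sec:concl}.

\section{Symmetry resolved entanglement entropies}
\label{sec:sree}

Let $\varrho_A$ be the reduced density matrix of a region $A$, and let $\Pi_Q$ project on the eigenvalue $Q$ of the charge $\hat Q_A$ contained in it. We set
\be
\mathcal Z_\alpha(Q)=\tr\big[(\Pi_Q\varrho_A\Pi_Q)^\alpha\big],\qquad
p_A(Q)=\mathcal Z_1(Q),\qquad
\varrho_A(Q)=\frac{\Pi_Q\varrho_A\Pi_Q}{p_A(Q)} .
\ee
The SREE are the entropies of $\varrho_A(Q)$,
\be\label{eq:sree}
S_\alpha(Q)=\frac{\ln\mathcal Z_\alpha(Q)-\alpha\ln\mathcal Z_1(Q)}{1-\alpha},\qquad
S_1(Q)=-\tr[\varrho_A(Q)\ln\varrho_A(Q)] .
\ee
Throughout, $\alpha>0$. The relative entropy is $\mathcal D(\sigma\|\gamma)=\tr[\sigma(\ln\sigma-\ln\gamma)]$.

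We write $\|X\|$ for the operator norm and $\|X\|_p=(\tr|X|^p)^{1/p}$ for all $p>0$, so that $\mathcal Z_\alpha(Q)=\|\Pi_Q\varrho_A\Pi_Q\|_\alpha^\alpha$. Besides the triangle inequality for $p\ge1$, we use three known facts:
\begin{align}
\|X_1\cdots X_n\|_p&\le\prod_i\|X_i\|_{p_i}, &&\sum_i p_i^{-1}=p^{-1},\quad 0<p_i\le\infty,\label{eq:holder}\\
\Big\|\sum_iX_i\Big\|_p^p&\le\sum_i\|X_i\|_p^p, &&0<p\le1,\label{eq:ptri}\\
\mathcal D(\sigma\|\gamma)&\le N\ln\big\|\gamma^{-\frac1{2N}}\sigma\gamma^{-\frac1{2N}}\big\|_{\frac N{N-1}}, &&N>1,\quad\gamma>0.\label{eq:sand}
\end{align}
The first two are H\"older's inequality and the $p$-triangle inequality~\cite{McCarthy,Bhatia}. The third states that the sandwiched R\'enyi divergence of order $N/(N-1)$ is at least the relative entropy~\cite{MDSFT}.

\section{The models and their canonical ensembles}
\label{sec:model}

Let $\Lambda$ be a finite graph in which each site has at most $\zeta\ge1$ neighbors. Each site carries a Hilbert space $\mathbb C^D$ and a charge $\hat q_x$ whose distinct eigenvalues are $0,1,\dots,r$, so that $r+1\le D$. We set $\hat Q_X=\sum_{x\in X}\hat q_x$ and consider the state
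\be\label{eq:state}
\varrho=\frac{e^{-K_\Lambda}}{Z_\Lambda},\qquad K_Y=\sum_{X\subseteq Y}k_X,\qquad Z_Y=\tr_Y e^{-K_Y}.
\ee
The sum runs over connected sets $X$, and $k_X$ is Hermitian, acts on $X$, and commutes with $\hat Q_X$. The inverse temperature and all other Lagrange multipliers are included in $K$. We measure the strength of the interaction by
\be
J_\mu=\sup_x\sum_{X\ni x}e^{\mu|X|}\|k_X\|,\qquad\mu\ge0 .
\ee
The interaction has \emph{finite range} $R$ if $k_X=0$ for $|X|>R$, in which case $J_\mu\le e^{\mu R}J_0$. Given $A\subset\Lambda$, we write $B=\Lambda\setminus A$ and $\varrho_A=\tr_B\varrho$, and we denote by $\partial A$ the set of sites of $A$ adjacent to $B$.

The canonical partition functions and the canonical state of the isolated region are
\be
\Omega_\alpha(Q)=\tr\big[\Pi_Qe^{-\alpha K_A}\big],\qquad \gamma_A(Q)=\frac{\Pi_Qe^{-K_A}}{\Omega_1(Q)} .
\ee
By Weyl's inequality, a charge-conserving change of $K_A$ of norm $\delta$ changes each $\ln\Omega_\alpha(Q)$ by at most $\alpha\delta$. The only thermodynamic input of our main estimate will be a bound
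\be\label{eq:slope}
\Omega_\alpha(Q')\le e^{\eta+\lambda|Q'-Q|}\,\Omega_\alpha(Q)\qquad\text{for all }Q',
\ee
with $\eta,\lambda\ge0$. We now establish it in two forms, for $r\ge1$.

\emph{Finite regions.} Fix $\epsilon>0$ and an integer $0\le Q'\le(r-\epsilon)|A|$, and let $\gamma$ be the canonical state of $\alpha K_A$ at charge $Q'$. The average of $r-\hat q_x$ over $A$ is at least $\epsilon$. Hence there is a site $x$ at which the event $\hat q_x<r$ has probability $\pi\ge\epsilon/r$. Delete from $K_A$ all terms with $X\ni x$, whose total norm is at most $J_0$, and denote the resulting quantities by $\tilde\gamma,\tilde\pi,\tilde\Omega_\alpha$. Since $\|\ln\gamma-\ln\tilde\gamma\|\le2\alpha J_0$ in the sector, monotonicity of the relative entropy under measurements gives
\be\label{eq:dpi}
\pi\ln(1/\tilde\pi)-\ln2\le\mathcal D(\gamma\|\tilde\gamma)\le2\alpha J_0 .
\ee
The site $x$ is now decoupled. Let $\Xi$ be the canonical partition function of $\alpha K_{A\setminus\{x\}}$, and let $1\le d_m\le D$ be the multiplicity of the eigenvalue $m$ of $\hat q_x$. Then
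\be
\tilde\pi\,\tilde\Omega_\alpha(Q')=\sum_{m<r}d_m\,\Xi(Q'-m)\le D\sum_{m<r}d_{m+1}\,\Xi(Q'-m)\le D\,\tilde\Omega_\alpha(Q'+1).
\ee
Restoring the deleted terms, we get $\Omega_\alpha(Q')\le De^{2\alpha J_0}\tilde\pi^{-1}\Omega_\alpha(Q'+1)$. Exchanging $\hat q_x$ with $r-\hat q_x$ gives the same bound for a step downwards from any $Q'\ge\epsilon|A|$. Moving from $Q'$ to $Q$ in unit steps, we conclude that~\eqref{eq:slope} holds with
\be\label{eq:slope1}
\eta=0,\qquad\lambda=2\alpha J_0+\ln D+\frac r\epsilon(2\alpha J_0+\ln2),\qquad\text{whenever }\epsilon\le\frac Q{|A|}\le r-\epsilon .
\ee

\emph{Thermodynamic limit.} Let the interaction be translation invariant on $\mathbb Z^d$, with $J_0<\infty$. Let $A$ run through growing cubes, with $Q/|A|\to q\in(0,r)$. The pressure exists~\cite{BR}, and we introduce it together with its Legendre transform:
\be\label{eq:phi}
P(\alpha,w)=\lim\frac1{|A|}\ln\tr e^{-\alpha K_A+w\hat Q_A},\qquad
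\varphi(\alpha,q)=\min_w\,[P(\alpha,w)-wq].
\ee
A minimizer $w_{\alpha,q}$ exists because $P(\alpha,w)\ge\max(0,rw)-\alpha J_0$. The equivalence of ensembles states that
\be\label{eq:equiv}
\lim|A|^{-1}\ln\Omega_\alpha(Q)=\varphi(\alpha,q).
\ee
We recall the standard argument, since we need it for single sectors. The upper bound follows from
\be\label{eq:cheb}
\Omega_\alpha(Q')\le e^{-wQ'}\tr e^{-\alpha K_A+w\hat Q_A}.
\ee
For the lower bound, cover all but $o(|A|)$ sites by $n$ disjoint cubes of side $b$, and delete the terms not contained in one of them. This changes $K_A$ by at most $(\delta_b+o(1))|A|$, with $\delta_b=2dJ_0/b$. The new pressure $P_b$ thus obeys $|P_b-P|\le\alpha\delta_b$ for all $w$. Restrict the leftover sites to charge zero, and choose $w$ so that the mean charge of a small cube is $Q/n$. This $w$ stays bounded as $n\to\infty$. The charges of the small cubes are independent and take every value in $\{0,\dots,rb^d\}$ with positive probability. By the local central limit theorem, they sum to $Q$ with probability of order $n^{-1/2}$. Hence
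$\liminf|A|^{-1}\ln\Omega_\alpha(Q)\ge\min_w(P_b-wq)-\alpha\delta_b\ge\varphi-2\alpha\delta_b$, and $b\to\infty$ gives~\eqref{eq:equiv}.

Combining~\eqref{eq:equiv} with~\eqref{eq:cheb} at $w=w_{\alpha,q}$, we see that~\eqref{eq:slope} also holds with
\be\label{eq:slope2}
\eta=o(|A|),\qquad\lambda=|w_{\alpha,q}| .
\ee

\section{SREE and Schatten norms}
\label{sec:main}

We now compare $\varrho_A(Q)$ with $\gamma_A(Q)$. Write $K_\Lambda=K_0+W$, with $K_0=K_A+K_B$. Every connected set that meets both $A$ and $B$ contains a site of $\partial A$, so
\be\label{eq:Z}
\|W\|\le J_0|\partial A|,\qquad e^{-J_0|\partial A|}\le\frac{Z_\Lambda}{Z_AZ_B}\le e^{J_0|\partial A|}.
\ee
Proofs of the weak Gibbs property bound $e^{-sK_0}We^{sK_0}$ up to $|s|=1/2$. In more than one dimension, this evolution can blow up at a finite value of $s$~\cite{Bouch}. We will only use it for small $s$, by cutting $e^{-K_\Lambda}$ into a fixed number of slices. Such slicing is familiar from tensor-network approximations~\cite{Hastings,Molnar}, and expansions of the Gibbs operator into products across a cut have been used to prove thermal area laws~\cite{Sherman,Shiu}. Here we need the expansion to be summable with an arbitrarily small power, and we need to control the charge that it carries across the cut.

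\subsection{Factorization of the Gibbs operator}
\label{sec:factor}

Fix $0\le\kappa<\mu$, write $J=J_\mu$, and choose an integer
\be\label{eq:N}
N\ge\max\Big(2,\frac{2J}{\mu-\kappa}\Big).
\ee
With $g_A=e^{-K_A/N}$, $g_B=e^{-K_B/N}$ and $g=g_A\otimes g_B$, we have exactly
\be\label{eq:slices}
e^{-K_\Lambda}=\big(g^{1/2}\Psi g^{1/2}\big)^N,\qquad \Psi=e^{K_0/2N}e^{-K_\Lambda/N}e^{K_0/2N}.
\ee
We first show that $\Psi$ is localized near the cut, by a standard commutator estimate (cf.\ Refs.~\cite{Araki69,BR}).

Call $Y\subseteq\Lambda$ \emph{anchored} if each of its connected components meets $\partial A$. The empty set is anchored. A given site lies in at most $(e\zeta)^n$ connected sets of size $n$~\cite{BCKL}. Assigning each component of $Y$ to one of its sites in $\partial A$, we obtain
\be\label{eq:count}
\sum_{Y\text{ anchored}}(2e\zeta)^{-|Y|}\le\Big(1+\sum_{n\ge1}2^{-n}\Big)^{|\partial A|}=2^{|\partial A|}.
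\ee
For a decomposition $O=\sum_YO_Y$ over anchored sets, with $O_Y$ acting on $Y$, put $|O|_\xi=\sum_Ye^{\xi|Y|}\|O_Y\|$. In particular, $|W|_\mu\le J|\partial A|$. We decompose products by assigning $O_YO'_{Y'}$ to $Y\cup Y'$, so that $|OO'|_\xi\le|O|_\xi|O'|_\xi$ for $\xi\ge0$. Likewise, $[k_X,O_Y]$ vanishes unless $X$ meets $Y$, and then we assign it to the anchored set $X\cup Y$. For $0\le\xi\le\mu$ and $\delta>0$ this gives
\be
\big|[K_0,O]\big|_\xi\le2J\sum_Y|Y|e^{\xi|Y|}\|O_Y\|\le\frac{2J}{e\delta}\,|O|_{\xi+\delta}.
\ee
We apply this $n$ times with $\delta=(\mu-\kappa)/n$ and use $(n/e)^n\le n!$. The Taylor series of $W(s)=e^{-sK_0}We^{sK_0}$ then satisfies
\be
|W(s)|_\kappa\le J|\partial A|\sum_{n\ge0}\Big(\frac{2J|s|}{\mu-\kappa}\Big)^n\le2J|\partial A|,\qquad|s|\le\frac1{2N},
\ee
where the last step uses~\eqref{eq:N}. Now $\Psi(s)=e^{K_0/2N}e^{-sK_\Lambda}e^{(s-1/2N)K_0}$ obeys $\Psi'(s)=-\Psi(s)W(s-\frac1{2N})$, with $\Psi(0)=1$ and $\Psi(1/N)=\Psi$. Its Dyson series therefore gives a decomposition
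\be\label{eq:Psi}
\Psi=\sum_{Y\text{ anchored}}\Psi_Y,\qquad\sum_Ye^{\kappa|Y|}\|\Psi_Y\|\le e^{2J|\partial A|/N}.
\ee

Next we expand $\Psi_Y=\sum_uu\otimes v_{Y,u}$, where $u$ runs over the orthogonal basis of clock-and-shift unitaries on $Y\cap A$. There are at most $D^{2|Y|}$ terms. The operator $v_{Y,u}$ acts on $B$ and is a normalized partial trace of $u^\dagger\Psi_Y$, so $\|v_{Y,u}\|\le\|\Psi_Y\|$. Insert this in each slice of~\eqref{eq:slices}, and let $\Gamma=(Y_1,u_1,\dots,Y_N,u_N)$ and $v_t=v_{Y_t,u_t}$. We find
\be\label{eq:product}
e^{-K_\Lambda}=\sum_\Gamma T_\Gamma\otimes T'_\Gamma,\qquad
T_\Gamma=g_A^{1/2}u_1g_Au_2\cdots g_Au_Ng_A^{1/2},\qquad
T'_\Gamma=g_B^{1/2}v_1g_Bv_2\cdots g_Bv_Ng_B^{1/2}.
\ee
Tracing over $B$ and using~\eqref{eq:holder}, we arrive at
\be\label{eq:rho}
Z_\Lambda\varrho_A=\sum_\Gamma c_\Gamma T_\Gamma,\qquad|c_\Gamma|=|\tr T'_\Gamma|\le Z_B\prod_{t=1}^N\|\Psi_{Y_t}\| .
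\ee

\subsection{Area law in each charge sector}
\label{sec:sector}

Fix $\alpha$ and a sector $Q$ obeying~\eqref{eq:slope}. We use the factorization with
\be\label{eq:kappa}
\mu>\kappa=\frac{\mu_0}{\min(\alpha,1)}+\frac{\lambda r}{2\alpha},\qquad\mu_0=\ln(2e\zeta D^3).
\ee

\emph{Lower bound.} Let $\{\chi_j\}$ be an eigenbasis of $K_B$. For any unit vector $\psi$ on $A$, Jensen's inequality gives
\be\label{eq:jensen}
Z_\Lambda\langle\psi|\varrho_A|\psi\rangle\ge\sum_je^{-\langle\psi\otimes\chi_j|K_\Lambda|\psi\otimes\chi_j\rangle}\ge Z_B\,e^{-\langle\psi|K_A|\psi\rangle-J|\partial A|}.
\ee
Let $E_1\le E_2\le\cdots$ be the eigenvalues of $K_A$ in the sector $Q$, and take $\psi$ in the span of the first $i$ eigenvectors. By the min-max principle and~\eqref{eq:Z}, the $i$-th largest eigenvalue of $\Pi_Q\varrho_A\Pi_Q$ is at least $e^{-E_i-2J|\partial A|}/Z_A$. Hence $\mathcal Z_\alpha(Q)\ge e^{-2\alpha J|\partial A|}\Omega_\alpha(Q)/Z_A^\alpha$.

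\emph{Upper bound.} Consider one term $\Pi_QT_\Gamma\Pi_Q$, and let $y=\sum_t|Y_t|$. The operator $g_A$ conserves the charge, while $u_t$ changes it by at most $r|Y_t|$. The product begins and ends in the sector $Q$, so all intermediate charges satisfy $|Q'-Q|\le ry/2$. We may therefore replace each $g_A$ by $g_A\Pi$, where $\Pi$ projects on this window. The window contains at most $ry+1\le D^y$ sectors, and~\eqref{eq:slope} gives
\be\label{eq:window}
\tr\big[\Pi e^{-\alpha K_A}\big]\le e^\eta\big(De^{\lambda r/2}\big)^y\,\Omega_\alpha(Q).
\ee
Apply~\eqref{eq:holder} with exponent $N\alpha$ for each of the $N-1$ inner factors $g_A\Pi$, exponent $2N\alpha$ for the two outer factors, and exponent $\infty$ for the unitaries. The result is
\be\label{eq:term}
\|\Pi_QT_\Gamma\Pi_Q\|_\alpha^\alpha\le\tr\big[\Pi e^{-\alpha K_A}\big].
\ee
It remains to sum over $\Gamma$. For $\alpha\le1$ we use~\eqref{eq:ptri} and~\eqref{eq:rho}, and the sum factorizes over the slices:
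\be\label{eq:small}
Z_\Lambda^\alpha\mathcal Z_\alpha(Q)\le Z_B^\alpha e^\eta\,\Omega_\alpha(Q)\Big[\sum_Y\big(D^3e^{\lambda r/2}\big)^{|Y|}\|\Psi_Y\|^\alpha\Big]^N .
\ee
By~\eqref{eq:Psi}, $\|\Psi_Y\|^\alpha\le e^{-\alpha\kappa|Y|}e^{2\alpha J|\partial A|/N}$. By~\eqref{eq:kappa}, $D^3e^{\lambda r/2-\alpha\kappa}=(2e\zeta)^{-1}$. Thus~\eqref{eq:count} bounds the bracket by $2^{|\partial A|}e^{2\alpha J|\partial A|/N}$. For $\alpha\ge1$ the triangle inequality gives instead
\be\label{eq:large}
Z_\Lambda\mathcal Z_\alpha(Q)^{1/\alpha}\le Z_B\big[e^\eta\Omega_\alpha(Q)\big]^{1/\alpha}\Big[\sum_YD^{2|Y|}\big(De^{\lambda r/2}\big)^{|Y|/\alpha}\|\Psi_Y\|\Big]^N .
\ee
Here the weight of $\|\Psi_Y\|$ is at most $e^{\kappa|Y|}$, so the last bracket is at most $e^{2J|\partial A|/N}$. Using~\eqref{eq:Z} and the lower bound, we obtain in both cases
\be\label{eq:master}
-2\alpha J|\partial A|\;\le\;\ln\frac{Z_A^\alpha\,\mathcal Z_\alpha(Q)}{\Omega_\alpha(Q)}\;\le\;\eta+(3\alpha J+N\ln2)|\partial A| .
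\ee

\emph{Relative entropy.} Take $\alpha=1$ and work in the range of $\Pi_Q$, with $\sigma=\varrho_A(Q)$ and $\gamma=\gamma_A(Q)$. The powers of $\gamma$ in~\eqref{eq:sand} cancel the two outer factors of $T_\Gamma$:
\be
\gamma^{-\frac1{2N}}\sigma\gamma^{-\frac1{2N}}=\frac{\Omega_1(Q)^{1/N}}{Z_\Lambda p_A(Q)}\sum_\Gamma c_\Gamma\,\Pi_Qu_1g_Au_2\cdots g_Au_N\Pi_Q .
\ee
Each product contains $N-1$ factors $g_A$, so its norm of order $N/(N-1)$ is at most $(\tr[\Pi e^{-K_A}])^{(N-1)/N}$. Using~\eqref{eq:window} and summing as in~\eqref{eq:large}, we get
\be
\big\|\gamma^{-\frac1{2N}}\sigma\gamma^{-\frac1{2N}}\big\|_{\frac N{N-1}}\le\frac{Z_B\,\Omega_1(Q)}{Z_\Lambda p_A(Q)}\,e^{\eta+2J|\partial A|}\le e^{\eta+3J|\partial A|}.
\ee
The last step is~\eqref{eq:jensen}, summed over an eigenbasis of $K_A$ in the sector. Therefore
\be\label{eq:masterD}
\mathcal D\big(\varrho_A(Q)\,\|\,\gamma_A(Q)\big)\le N\big(\eta+3J|\partial A|\big).
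\ee

For a finite-range interaction we insert~\eqref{eq:slope1} and take $\mu=\kappa+1$. Then $J\le e^{\mu R}J_0$, and $N$ can be chosen independently of $\Lambda$, $A$ and $Q$. Since $Z_A$ cancels in~\eqref{eq:sree}, we have proved our first main result.

\begin{theorem}\label{th:area}
Let the interaction have finite range $R$, and let $\alpha,\epsilon>0$. There is a constant $C$, depending only on $\alpha,\epsilon,\zeta,D,R,J_0$, such that for all $A\subset\Lambda$ and all $Q$ with $\epsilon\le Q/|A|\le r-\epsilon$,
\begin{align}
\Big|S_\alpha(Q)-\frac{\ln\Omega_\alpha(Q)-\alpha\ln\Omega_1(Q)}{1-\alpha}\Big|&\le C|\partial A|\qquad(\alpha\ne1),\label{eq:th1a}\\
\mathcal D\big(\varrho_A(Q)\,\|\,\gamma_A(Q)\big)=\tr[\varrho_A(Q)K_A]+\ln\Omega_1(Q)-S_1(Q)&\le C|\partial A| .\label{eq:th1b}
\end{align}
\end{theorem}

The fraction in~\eqref{eq:th1a} is the R\'enyi entropy of $\gamma_A(Q)$. The bounds~\eqref{eq:master} and~\eqref{eq:masterD} are uniform in $\Lambda$, so they pass to every infinite-volume limit of the states~\eqref{eq:state}. Charge conservation was used only for $K_A$. Symmetry-breaking boundary fields outside $A$ are therefore allowed.

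\subsection{Thermodynamic limit and the effective macrostate}
\label{sec:limit}

We return to translation-invariant interactions on $\mathbb Z^d$, which need not have finite range. Let $A$ run through growing cubes, with $Q/|A|\to q\in(0,r)$. The matrix $\varrho_A$ may come from any $\Lambda\supset A$ or from any infinite-volume limit. Call $(\alpha,q)$ \emph{admissible} if
\be\label{eq:adm}
J_\mu<\infty\quad\text{for some}\quad\mu>\frac{\mu_0}{\min(\alpha,1)}+\frac{r\,|w_{\alpha,q}|}{2\alpha}.
\ee
For finite-range interactions every pair is admissible. For an admissible pair, \eqref{eq:equiv}, \eqref{eq:slope2} and~\eqref{eq:master} give
\be\label{eq:limZ}
|A|^{-1}\ln\mathcal Z_\alpha(Q)\to\varphi(\alpha,q)-\alpha P(1,0),
\ee
which determines the R\'enyi SREE.

For the von Neumann SREE we do not exchange the limits $\alpha\to1$ and $|A|\to\infty$. Given a local observable $O$, let $O_A$ be the sum of its translates contained in $A$. By a diagonal argument, every sequence of cubes has a subsequence along which
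\be\label{eq:omega}
\omega(O)=\lim|A|^{-1}\tr[\varrho_A(Q)O_A]
\ee
exists for all $O$. This defines a translation-invariant state with charge density $q$. We denote its entropy density by $s(\omega)$ and its density of $K$ by $e(\omega)$.

Suppose that $(1,q)$ is admissible, and put $w=w_{1,q}$. The relative entropy~\eqref{eq:masterD} is then $o(|A|)$. The identity in~\eqref{eq:th1b} gives, along the subsequence,
\be\label{eq:limS}
\frac{S_1(Q)}{|A|}\to e(\omega)+\varphi(1,q)=e(\omega)-wq+P(1,w).
\ee
On the other hand, for every Hermitian local $O$ the finite-volume Gibbs variational principle reads
\be
S_1(Q)-\tr\big[\varrho_A(Q)(K_A-w\hat Q_A+O_A)\big]\le\ln\tr e^{-K_A+w\hat Q_A-O_A}.
\ee
In the limit this becomes $P(1,w)\le P_O+\omega(O)$, where $P_O$ is the pressure of $K-w\hat Q$ perturbed by $O$. Equality holds at $O=0$.

We now use the known duality between entropy and pressure: $s(\omega)$ is the infimum, over all interactions, of the pressure plus the energy density in $\omega$~\cite{Israel}. Local perturbations are dense among interactions, so
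\be
s(\omega)=e(\omega)-wq+\inf_O\,[P_O+\omega(O)]=e(\omega)-wq+P(1,w).
\ee
This equality is the variational definition of an equilibrium state of $K-w\hat Q$. Comparing with~\eqref{eq:limS}, we obtain our second main result.

\begin{theorem}\label{th:limit}
Let $(1,q)$ be admissible.

(i) If $\alpha\ne1$ and $(\alpha,q)$ is admissible, then
\be\label{eq:salpha}
\lim\frac{S_\alpha(Q)}{|A|}=\frac{\varphi(\alpha,q)-\alpha\varphi(1,q)}{1-\alpha}.
\ee

(ii) Every limit state~\eqref{eq:omega} is an equilibrium state of $K-w_{1,q}\hat Q$ with charge density $q$. Along the subsequence that defines it,
\be\label{eq:s1}
\lim\frac{S_1(Q)}{|A|}=s(\omega).
\ee
\end{theorem}

Unlike an argument based on the G\"artner-Ellis theorem, this requires no differentiability of the pressure, so it includes phase coexistence. No subsequence is needed if the equilibrium state is unique. This is always so for $d=1$, where the interaction across a cut is bounded~\cite{Araki75,BR}. In any dimension, the inequality $S_1(Q)-\alpha\tr[\varrho_A(Q)K_A]\le\ln\Omega_\alpha(Q)$ and~\eqref{eq:limS} give $\varphi(\alpha,q)\ge\varphi(1,q)-(\alpha-1)e(\omega)$ for all $\alpha$. Hence, whenever the derivative exists,
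\be\label{eq:s1b}
\lim\frac{S_1(Q)}{|A|}=\varphi(1,q)-\partial_\alpha\varphi(\alpha,q)\big|_{\alpha=1}.
\ee

\section{Applications}
\label{sec:app}

\subsection{Thermal states}

Theorems~\ref{th:area} and~\ref{th:limit} apply to $K=\beta H$ for any finite-range, charge-conserving $H$ and any finite $\beta$. The proof has three further consequences.

\emph{Total R\'enyi entropies.} If $r=0$ there is a single sector, no symmetry is required, and~\eqref{eq:slope} holds with $\eta=\lambda=0$. Then~\eqref{eq:master} gives, for all $\alpha>0$,
\be
\ln\tr\varrho_A^\alpha=\ln\tr e^{-\alpha\beta H_A}-\alpha\ln\tr e^{-\beta H_A}+O(|\partial A|).
\ee
This holds in particular for the model of Ref.~\cite{Pettinari}, which is not weak Gibbs. The order of the error cannot be improved, because the terms across the cut can act as a field on every site of $\partial A$.

\emph{Sectors of total spin.} Consider an $SU(2)$-invariant model of spins $1/2$, such as the Heisenberg model on any lattice. Let $\Pi_j$ project on total spin $j$ in $A$, and put $n=|A|$. Section~\ref{sec:sector} used only that the projectors commute with $K_A$, that their labels have unit spacing, and that an operator on $Y$ changes the label by at most $r|Y|$. An operator on $|Y|$ spins is a sum of tensor operators of rank at most $|Y|$, so these properties hold with $r=1$. It remains to check~\eqref{eq:slope} for $j\le(\frac12-\epsilon)n$.

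In a sector $j'\le(1-\epsilon)n/2$, the singlet projector averaged over all pairs of sites equals
\be
\frac{(n/2-j')(n/2+j'+1)}{n(n-1)}\ge\frac\epsilon4 .
\ee
So some pair is a singlet with probability at least $\epsilon/4$. Decouple its two sites. As in~\eqref{eq:dpi}, the singlet probability afterwards obeys $\ln(1/\tilde\pi)\le4(4\alpha J_0+\ln2)/\epsilon$. Replacing the singlet by a triplet turns each such multiplet of spin $j'$ into one of spin $j'+1$ or, if $j'\ge1$, of spin $j'-1$. The energy is unchanged and the dimension drops by at most a factor $3$. Hence $\Omega_\alpha(j')\le3e^{4\alpha J_0}\tilde\pi^{-1}\Omega_\alpha(j'\pm1)$.

For $j'>(1-\epsilon)n/2$ we have $|j'-j|\ge\epsilon n/2$, and the trivial bound $\Omega_\alpha(j')\le2^ne^{2\alpha J_0n}\Omega_\alpha(j)$ suffices. Thus~\eqref{eq:slope} holds with $\eta=0$ and $\lambda$ independent of $n$. Theorem~\ref{th:area} therefore holds for all total spins $0\le j\le(\frac12-\epsilon)|A|$.

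\emph{Purified Gibbs states.} Apply~\eqref{eq:product} to $K/2$, with $\kappa=\mu_0/p$ and $0<p\le1$. By~\eqref{eq:holder}, $\|T_\Gamma\|_2\|T'_\Gamma\|_2\le(Z_AZ_B)^{1/2}\prod_t\|\Psi_{Y_t}\|$. Let $\xi_i$ be the Schmidt coefficients of the thermofield double state $e^{-K_\Lambda/2}/\sqrt{Z_\Lambda}$ across the cut. Each term of~\eqref{eq:product} has Schmidt rank one, so~\eqref{eq:ptri} gives
\be
\sum_i\xi_i^p\le\Big(\frac{Z_AZ_B}{Z_\Lambda}\Big)^{p/2}\Big[\sum_YD^{2|Y|}\|\Psi_Y\|^p\Big]^N\le e^{C|\partial A|},
\ee
where the bracket is estimated as in~\eqref{eq:small}. Taking $p=2\alpha$, we obtain an area law for the R\'enyi entanglement entropy of this state for every $0<\alpha\le1/2$, on any bounded-degree graph and at any nonzero temperature. Shiu and Huang~\cite{Shiu} proved such a law for $\alpha\ge1/2$, and for smaller $\alpha$ in commuting or high-temperature systems. Related bounds for chains were given in Ref.~\cite{KAA}.

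\subsection{Generalized Gibbs ensembles}

For the XXZ chain, $\hat q_x=(1+\sigma_x^z)/2$, and $K$ is a linear combination of the magnetization and of the higher conserved charges. The TBA expresses the pressure as a maximum over rapidity distributions $\boldsymbol\rho$~\cite{Takahashi}. We take this standard expression as an input and do not rederive it. It gives
\be
\varphi(\alpha,q)=\max_{\boldsymbol\rho:\ \mathcal S^z[\boldsymbol\rho]=q-1/2}\big(\mathcal S_{\rm YY}[\boldsymbol\rho]-\alpha\,\mathcal E[\boldsymbol\rho]\big),
\ee
where $\mathcal S^z$, $\mathcal E$ and $\mathcal S_{\rm YY}$ are the densities of magnetization, of $K$, and of Yang-Yang entropy. Equations~\eqref{eq:salpha} and~\eqref{eq:s1b} then become the formulas of Ref.~\cite{PVCC}, now for the exact reduced density matrix. If $K$ contains finitely many local charges, they hold for all $\alpha>0$ and all $0<q<1$.

A general GGE also contains quasilocal charges~\cite{Ilievski}. If $J_\mu<\infty$ for some $\mu>\mu_0$, Theorem~\ref{th:limit} proves the von Neumann formula in the window
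\be\label{eq:win}
|w_{1,q}|<\frac2r(\mu-\mu_0),
\ee
with no condition on the size of $J_\mu$. We now show that exponential decay alone does not give the formula for all $q$.

Fix $\mu>0$, and put $\nu=2\mu+1$ and $U=5\nu+10$. Each site of a chain carries a spin $m_x\in\{-1,0,1\}$ and a flag $f_x\in\{0,1\}$. The charge is $\hat q_x=m_x+1$, so $D=6$ and $r=2$. For an interval $I=[x,x+2n-1]$, define
\be
|0_I\rangle=|0\cdots0\rangle,\qquad|\pm_I\rangle=|\underbrace{+\cdots+}_{n}\underbrace{-\cdots-}_{n}\rangle .
\ee
Let $V_I$ rotate the plane spanned by these vectors by an angle $\theta_n$ with $\sin\theta_n=e^{-\nu n}$, and act as the identity on its orthogonal complement. Both vectors have zero magnetization, so $V_I$ conserves the charge. Call $I$ \emph{active} if $f_x=f_{x+2n}=1$ and all flags in between vanish, and let $F_I$ project on this event. With $K^{\rm free}_I=U\sum_{x\in I}m_x^2$, we take
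\be\label{eq:example}
k_{\{x\}}=Um_x^2,\qquad k_{[x,x+2n]}=F_I\otimes\big(V_IK^{\rm free}_IV_I^\dagger-K^{\rm free}_I\big).
\ee
The second term has norm $2nUe^{-\nu n}$, so $J_\mu<\infty$.

Active intervals are disjoint. On any finite interval of the chain, $K$ is therefore obtained from $K^{\rm free}$ by a charge-conserving unitary, which applies $V_I$ to each active $I$. All $\Omega_\alpha(Q)$ are then those of independent sites. Formula~\eqref{eq:s1b} predicts the entropy of one tilted spin plus $\ln2$ for the flag, hence at least $\ln2$ per site.

We now bound the exact SREE of $A=[1,\ell]$, for any interval $\Lambda\supseteq[1,2\ell+1]$. Consider a sector with magnetization $M=Q-\ell\ge0.95\,\ell$. In the Gibbs state the flags are independent and uniform. Given the flags, the spins are in the product state $\propto e^{-K^{\rm free}}$, rotated on the active intervals. In that product state each spin vanishes with probability at least $1/3$.

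One way to obtain the magnetization $M$ is the following. The flags equal $1$ on the sites $1,\dots,\ell-M+1$, and $I=[\ell-M+1,\ell+M]$ is active. The first $\ell-M$ spins vanish, and $I$ is found in the state $|\pm_I\rangle$. Keeping only the contribution of $V_I|0_I\rangle$, we get
\be\label{eq:plow}
p_A(Q)\ge2^{-(\ell+M+1)}\,3^{-(\ell+M)}\,e^{-2\nu M}\ge\tfrac12\,(6e^\nu)^{-2\ell}.
\ee

Next, let $E$ be the event that the first and last nonzero flags in $A$, at sites $x$ and $x'$, satisfy $x'-x\ge\ell/2$. No active interval crosses an end of $[x,x'-1]$, so its magnetization is distributed as in the product state. In the sector $Q$ this magnetization is at least $M-\ell/2\ge0.45\,\ell$, which has probability at most $2^\ell e^{-0.45U\ell}$. By~\eqref{eq:plow},
\be
{\rm Prob}(E\,|\,Q)\le2\big(72\,e^{2\nu-0.45U}\big)^\ell\to0,
\ee
since $0.45\,U=2.25\,\nu+4.5$ and $\ln72<4.3$.

At most $1+\ell\,2^{\ell/2}$ flag configurations lie outside $E$. The entropy of the flags in $\varrho_A(Q)$ is thus at most $\frac\ell2\ln2+o(\ell)$. Moreover, at most $0.05\,\ell$ spins differ from $+1$. The entropy of the spins is therefore at most $\ell\,[h(0.05)+0.05\ln2]<0.24\,\ell$, where $h$ is the binary entropy. Subadditivity gives $S_1(Q)\le0.59\,\ell+o(\ell)$, uniformly in $\Lambda$. We have proved the following.

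\begin{theorem}\label{th:counter}
For every $\mu>0$ there is a translation-invariant, charge-conserving chain with $J_\mu<\infty$ such that, for all $q\in(1.95,2)$,
\be
\limsup_{\ell\to\infty,\ Q/\ell\to q}\frac{S_1(Q)}\ell\le0.59<\ln2\le\varphi(1,q)-\partial_\alpha\varphi(\alpha,q)\big|_{\alpha=1}.
\ee
\end{theorem}

In this chain, a single weak term that carries an extensive charge across the cut is more likely to produce the sector than a thermal fluctuation of the bulk. At fixed $q\in(1.95,2)$, the single-site weights $e^{wm-Um^2}$ give $w_{1,q}=U+O(1)=10\mu+O(1)$ for large $\mu$. The linear growth of the window~\eqref{eq:win} with $\mu$ is therefore optimal, up to the value of its coefficient.

\section{Conclusions}
\label{sec:concl}

We have shown that, for finite-range interactions, each charge sector of a reduced Gibbs state with non-extremal density agrees with the canonical ensemble up to an area law, both in its R\'enyi entropies and in relative entropy. This holds in any dimension and at any nonzero temperature, including models that are not weak Gibbs. The Yang-Yang formula of Ref.~\cite{PVCC} is the integrable case of Theorem~\ref{th:limit}. For quasilocal ensembles the same formula holds in the window~\eqref{eq:win}, and it can fail at larger deviations of the charge.

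Some questions remain open. We have not optimized $\mu_0$ or the constant $C$, which grows rapidly as $\alpha\to0$, $\epsilon\to0$ or $\beta\to\infty$. Our locality condition is stated in operator norm, whereas the quasilocality of the XXZ charges is usually formulated in Hilbert-Schmidt norm~\cite{Ilievski}. In particular, we have not verified~\eqref{eq:adm} for the GGE of the tilted N\'eel quench studied in Ref.~\cite{PVCC}. It would be interesting to know whether the mechanism of Theorem~\ref{th:counter} can occur in such a post-quench state.

\begin{thebibliography}{99}
\bibitem{AC1} V. Alba and P. Calabrese, Proc. Natl. Acad. Sci. USA {\bf 114}, 7947 (2017).
\bibitem{AC2} V. Alba and P. Calabrese, Phys. Rev. B {\bf 96}, 115421 (2017).
\bibitem{LR14} N. Laflorencie and S. Rachel, J. Stat. Mech. (2014) P11013.
\bibitem{GS} M. Goldstein and E. Sela, Phys. Rev. Lett. {\bf 120}, 200602 (2018).
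\bibitem{XAS} J. C. Xavier, F. C. Alcaraz, and G. Sierra, Phys. Rev. B {\bf 98}, 041106 (2018).
\bibitem{Lukin} A. Lukin \emph{et al.}, Science {\bf 364}, 256 (2019).
\bibitem{PVCC} L. Piroli, E. Vernier, M. Collura, and P. Calabrese, \emph{Thermodynamic symmetry resolved entanglement entropies in integrable systems}, J. Stat. Mech. (2022) 073102, arXiv:2203.09158.
\bibitem{Bertini} B. Bertini, P. Calabrese, M. Collura, K. Klobas, and C. Rylands, Phys. Rev. Lett. {\bf 131}, 140401 (2023), arXiv:2212.06188.
\bibitem{MCP} S. Murciano, P. Calabrese, and L. Piroli, \emph{Symmetry-resolved Page curves}, arXiv:2206.05083.
\bibitem{BDK} E. Bianchi, P. Don\`a, and R. Kumar, \emph{Non-abelian symmetry-resolved entanglement entropy}, arXiv:2405.00597.
\bibitem{BDM} E. Bianchi, P. Don\`a, and E. Mui\~no, \emph{Typical entanglement entropy with charge conservation}, arXiv:2604.26141.
\bibitem{Araki69} H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969).
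\bibitem{LRB} M. Lenci and L. Rey-Bellet, \emph{Large deviations in quantum lattice systems: one-phase region}, arXiv:math-ph/0406065.
\bibitem{JPT} V. Jak\v si\'c, C.-A. Pillet, and C. Tauber, Ann. Henri Poincar\'e {\bf 25}, 715 (2024).
\bibitem{NR} K. Neto\v cn\'y and F. Redig, \emph{Large deviations for quantum spin systems}, arXiv:math-ph/0404018.
\bibitem{Ogata} Y. Ogata, \emph{Large deviations in quantum spin chain}, arXiv:0803.0113.
\bibitem{JPS} V. Jak\v si\'c, C.-A. Pillet, and A. Szczepanek, \emph{Approach to equilibrium in translation-invariant quantum systems: structural results II}, arXiv:2610.21475.
\bibitem{Pettinari} L. Pettinari, \emph{A finite-range, translation-invariant counterexample to weak Gibbsianity}, arXiv:2610.41871.
\bibitem{McCarthy} C. A. McCarthy, Israel J. Math. {\bf 5}, 249 (1967).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997).
\bibitem{MDSFT} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. {\bf 54}, 122203 (2013).
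\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, 1997), Sec. 6.2.
\bibitem{Bouch} G. Bouch, J. Math. Phys. {\bf 56}, 123303 (2015).
\bibitem{Hastings} M. B. Hastings, Phys. Rev. B {\bf 73}, 085115 (2006).
\bibitem{Molnar} A. Moln\'ar, N. Schuch, F. Verstraete, and J. I. Cirac, Phys. Rev. B {\bf 91}, 045138 (2015).
\bibitem{Sherman} N. E. Sherman, T. Devakul, M. B. Hastings, and R. R. P. Singh, Phys. Rev. E {\bf 93}, 022128 (2016).
\bibitem{Shiu} C. H. M. Shiu and Y. Huang, \emph{R\'enyi entanglement area laws for purified Gibbs states: sharp threshold and upper bounds}, arXiv:2612.48681.
\bibitem{BCKL} C. Borgs, J. Chayes, J. Kahn, and L. Lov\'asz, Random Struct. Algorithms {\bf 42}, 1 (2013).
\bibitem{Israel} R. B. Israel, \emph{Convexity in the Theory of Lattice Gases} (Princeton University Press, 1979), Chap. II.
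\bibitem{Araki75} H. Araki, Commun. Math. Phys. {\bf 44}, 1 (1975).
\bibitem{KAA} T. Kuwahara, \'A. M. Alhambra, and A. Anshu, Phys. Rev. X {\bf 11}, 011047 (2021).
\bibitem{Takahashi} M. Takahashi, \emph{Thermodynamics of One-Dimensional Solvable Models} (Cambridge University Press, 1999).
\bibitem{Ilievski} E. Ilievski, M. Medenjak, T. Prosen, and L. Zadnik, J. Stat. Mech. (2016) 064008.
\end{thebibliography}

\end{document}
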